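\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title[Substitutive continued fractions]{A transcendence measure with linear exponent for substitutive continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a continued fraction generated by a primitive invertible substitution, on any finite alphabet, is either quadratic or an $S$-number. This decides for these numbers the alternative between Mahler's classes $S$ and $T$, which the Subspace Theorem leaves open. As an application, the periodic leaves of pseudo-Anosov laminations on finite covers of the modular surface have $S$-numbers as endpoints.
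\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be a finite alphabet. A \emph{substitution} is a map $\sigma$ from $\A$ to the nonempty words over $\A$, extended to finite and infinite words by concatenation. It is \emph{primitive} if one of its iterates sends each letter to a word containing all letters, and \emph{invertible} if it extends to an automorphism of the free group on $\A$.

Both properties hold for the Fibonacci and Tribonacci substitutions
\[
1\mapsto 12,\quad 2\mapsto 1\qquad\text{and}\qquad 1\mapsto 12,\quad 2\mapsto 13,\quad 3\mapsto 1\,,
\]
and, on $r\ge3$ letters, for $1\mapsto 12$, $2\mapsto 3$, \dots, $r-1\mapsto r$, $r\mapsto 1$. Many other examples come from Arnoux--Rauzy words and self-similar interval exchanges; see \cite{PF}.

Let $\ba=a_1a_2\cdots$ be an infinite word fixed by $\sigma$, and let $\varphi$ assign to each letter a nonempty finite string of positive integers. The concatenation $\varphi(a_1)\varphi(a_2)\cdots=c_0c_1c_2\cdots$ defines the real number
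\begin{equation}\label{eq:cf}
\xi=[c_0;c_1,c_2,\ldots]\,.
\end{equation}
We are concerned with the set
\[
\mathbf C:=\{\xi \text{ of the form \eqref{eq:cf}}\,:\,\sigma\text{ is primitive and invertible}\}\,.
\]
Its non-quadratic elements are known to be $S$-numbers or $T$-numbers in Mahler's classification. We determine which.

\begin{thm}\label{thm:S}
Every $\xi\in\mathbf C$ is either quadratic or an $S$-number.
\end{thm}

The earlier work on this question is described in Section~\ref{sec:statements}. Theorem~\ref{thm:S} is the qualitative form of the next inequality, in which $H(Q)$ is the largest modulus of a coefficient of $Q$.

\begin{thm}\label{thm:measure}
Let $\xi\in\mathbf C$ be non-quadratic. There exist $C_1>0$ and, for each $d\ge1$, a number $C_2(d)>0$ such that
\begin{equation}\label{eq:measure}
|Q(\xi)|\ge C_2(d)\,H(Q)^{-C_1d}
\end{equation}
for every nonzero $Q\in\Z[X]$ of degree at most $d$.
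\end{thm}

By the box principle, the exponent is best possible up to the value of $C_1$.

We obtain \eqref{eq:measure} by applying Mahler's method to the polynomial map that $\sigma$ induces on tuples of $2\times2$ matrices. The relevant variety can have large dimension $D$, and the usual count of parameters then gives auxiliary polynomials of degree $N$ with an exponent of approximation of order only $N^{1/D}$. The main new ingredient is Proposition~\ref{prop:dim}, which says that under a high iterate the count behaves as it would on a curve. This restores an exponent of order $N$.

Section~\ref{sec:statements} contains two more general results on products of matrices, Theorems~\ref{thm:general} and~\ref{thm:auto}. They are proved in Sections~\ref{sec:proof} and~\ref{sec:auto}, and the second implies Theorem~\ref{thm:measure}. Theorem~\ref{thm:S} is deduced in Section~\ref{sec:mahler}. Section~\ref{sec:last} treats pseudo-Anosov laminations and explains what remains true without invertibility.

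\section{Statement of Theorems~\ref{thm:general} and~\ref{thm:auto}}\label{sec:statements}

The transcendence of substitutive continued fractions was established in increasing generality by Queff\'elec \cite{Qu98}, by Allouche, Davison, Queff\'elec and Zamboni \cite{ADQZ}, and by Adamczewski and Bugeaud \cite{AB05}. Bugeaud \cite[Thm.~1.1]{Bu13} then proved that a continued fraction whose sequence of partial quotients has $O(n)$ distinct blocks of length $n$ is quadratic or transcendental. This applies to \eqref{eq:cf} whenever $\sigma$ is primitive.

Transcendence measures were derived from the Quantitative Subspace Theorem in \cite{AB10,Bu12}. They show that these numbers, when transcendental, are $S$- or $T$-numbers. However, the exponent of $H(Q)$ that they provide grows faster than any power of $d$. The same alternative was obtained in \cite{AB10b} for the extremal numbers of Roy \cite{Ro04}, which include the Fibonacci continued fractions. Recently, Simon \cite{Si26} applied these results to endpoints of simple geodesics on finite covers of the modular surface, with sharper bounds for geodesics fixed by a pseudo-Anosov map. We know of no published proof that any element of $\mathbf C$ is an $S$-number.

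We shall work with matrices. For a tuple $B=(B_b)_{b\in\A}$ of $2\times2$ matrices and a word $W=b_1\cdots b_k$, write $B(W)=B_{b_1}\cdots B_{b_k}$. The substitution induces the polynomial map
\[
f:M_2(\C)^{\A}\longrightarrow M_2(\C)^{\A},\qquad f(B)=\bigl(B(\sigma(b))\bigr)_{b\in\A}\,.
\]
Given a tuple $A$, its orbit is $x_n:=f^n(A)=(A(\sigma^n(b)))_{b\in\A}$. Consider the following conditions.
\begin{enumerate}[label=(\roman*)]
\item\label{i} The substitution $\sigma$ is primitive and fixes $\ba=a_1a_2\cdots$.
\item\label{ii} The matrices $A_b$ lie in $\mathrm{GL}_2(\Z)$ and have nonnegative entries, and some product $A(a_1\cdots a_k)$ has positive entries.
\item\label{iii} For every polynomial $g$ on $M_2(\C)^{\A}$, the set $\{n\ge0: g(x_n)=0\}$ is the union of a finite set and finitely many arithmetic progressions.
\end{enumerate}
Arithmetic progressions are always infinite in this paper. Under \ref{i} and \ref{ii}, the images of $[0,\infty]$ by the M\"obius maps $A(a_1\cdots a_k)$ decrease to a point, which we denote by $\xi(A,\ba)$.

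\begin{thm}\label{thm:general}
Assume \ref{i}, \ref{ii} and \ref{iii}. If $\xi=\xi(A,\ba)$ is transcendental, then it satisfies an inequality of the form \eqref{eq:measure} for all $d\ge1$.
\end{thm}

\begin{rem}\label{rem:DML}
Condition \ref{iii} is the assertion of the dynamical Mordell--Lang conjecture \cite{BGT16} for the map $f$ and the point $A$. It is therefore expected to be superfluous. We use it only once, to specialize a resultant.
\end{rem}

Condition \ref{iii} can be proved when $\sigma$ comes from a group automorphism. For elements $(g_b)_{b\in\A}$ of a group, we define $g(W)$ as we did for matrices.

\begin{thm}\label{thm:auto}
Assume \ref{i} and \ref{ii}. Suppose that there are a free group $\Gamma$ of finite rank, an automorphism $\Phi$ of $\Gamma$, a homomorphism $\rho:\Gamma\to\mathrm{GL}_2(\Z)$ and elements $g_b\in\Gamma$ such that
\[
\Phi(g_b)=g(\sigma(b))\qquad\text{and}\qquad A_b=\pm\rho(g_b)\qquad(b\in\A)\,.
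\]
If $\xi=\xi(A,\ba)$ is transcendental, then it satisfies an inequality of the form \eqref{eq:measure} for all $d\ge1$.
\end{thm}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

The outline is the classical one in Mahler's method. We construct an auxiliary polynomial and evaluate it along an orbit. The nonvanishing comes from the resultant of an irreducible polynomial and its transform, an idea familiar from the measures of Galochkin \cite{Ga80} and the zero estimates of Nishioka \cite{Ni96}.

In this section we assume \ref{i} and \ref{ii}, and that $\xi=\xi(A,\ba)$ is transcendental. In particular $\A$ has at least two letters. Let $\lambda>1$ be the Perron eigenvalue of $\sigma$, so that $|\sigma^n(b)|\asymp\lambda^n$ for every letter $b$. The positive constants $\gamma_1,\gamma_2,\ldots$, and those implied by $\ll$, $\gg$ and $\asymp$, depend only on $\sigma$, $\ba$ and $A$.

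\subsection{The orbit and its closures}

For $p\ge1$ and $n_0\ge0$, we may replace $\sigma$ by $\sigma^p$ and $A$ by $x_{n_0}$. This replaces $(x_n)$ by $(x_{n_0+pn})$, leaves $\xi$ unchanged, and preserves each of \ref{i}--\ref{iii}. We call it \emph{reindexing}. After a first reindexing, all the $A_b$ have positive entries, and each $\sigma(c)$ contains every letter and every two-letter factor of $\ba$.

On matrices $\left(\begin{smallmatrix}p&p'\\ q&q'\end{smallmatrix}\right)$ with $q\ne0$ we use the coordinates $u=p/q$, $u'=q'/q$, $y=1/q$ and $\delta=pq'-p'q$. The matrix and its M\"obius action are then
\begin{equation}\label{eq:chart}
\frac1y\begin{pmatrix}u&uu'-\delta y^2\\ 1&u'\end{pmatrix}
\qquad\text{and}\qquad X\longmapsto u-\frac{\delta y^2}{u'+X}\,\cdot
\end{equation}
For a product $BC$, setting $s=u'_B+u_C$, we have
\begin{equation}\label{eq:product}
u_{BC}=u_B-\frac{\delta_By_B^2}{s},\qquad
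u'_{BC}=u'_C-\frac{\delta_Cy_C^2}{s},\qquad
y_{BC}=\frac{y_By_C}{s}\,\cdot
\end{equation}
Let $z=(u_b,u'_b,y_b,\delta_b)_{b\in\A}$ be the resulting coordinates on tuples, and let $z_n$ be the coordinates of $x_n$.

\begin{lem}\label{lem:orbit}
After reindexing, the following holds.
\begin{enumerate}[label={\rm(\alph*)}]
\item The coordinates $\delta_b$ of $z_n$ do not depend on $n$. There is a point $\omega$, at which $y_b=0$ and $u_b,u_b'>0$ for all $b$, such that $|z_n-\omega|\le e^{-\gamma_1\lambda^n}$ for large $n$.
\item In the coordinates $z$, the map $f$ is holomorphic near $\omega$ and fixes $\omega$. The germ $y_b\circ f^j$ is a unit times a monomial of degree $|\sigma^j(b)|$ in the $y_c$.
\item The ideal $\q$ of holomorphic germs at $\omega$ that vanish at $z_n$ for all large $n$ is prime. It contains every germ that vanishes at $z_n$ for all large $n$ in some arithmetic progression.
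\end{enumerate}
\end{lem}

\begin{proof}
The vector of determinants evolves by a self-map of $\{\pm1\}^{\A}$, so reindexing makes it constant. We may also assume that the maps sending $b$ to the first and to the last letter of $\sigma(b)$ are idempotent. Then $\sigma^n(b)$ and $\sigma^{n+1}(b)$ have a common prefix and a common suffix of length $\gg\lambda^n$.

Let $\kappa$ be the largest entry of the $A_b$. For every nonempty word $W$, the matrix $A(W)$ satisfies $u,u'\in[\kappa^{-1},\kappa]$ and $0<y\le2^{1-|W|}$. Hence (a) follows from \eqref{eq:product}. Assertion (b) follows from \eqref{eq:product} too, by induction on the length of a word, since every denominator $s$ is positive at $\omega$. The equality $f(\omega)=\omega$ holds by continuity.

For an arithmetic progression $\mathcal P$, let $\q(\mathcal P)$ be the ideal of germs vanishing at $z_n$ for all large $n\in\mathcal P$. The ring of germs is Noetherian, so we can choose $\mathcal P$ with $\q(\mathcal P)$ maximal among these ideals, and reindex along it. Then $\q(\mathcal P)=\q$ for every progression $\mathcal P$.

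The ideal $\q$ is proper and radical, and $(f^*)^{-1}\q=\q$. Thus $(f^*)^{-1}$ permutes its minimal primes $\p_1,\ldots,\p_k$, and there is $p\ge1$ with $f^{*p}\p_i\subset\p_i$ for all $i$. Near $\omega$, the map $f^p$ therefore preserves the zero set of each $\p_i$. If $n_0$ is large, $z_{n_0}$ lies in one of these zero sets, and so do all the $z_{n_0+pn}$. The corresponding $\p_i$ is contained in $\q$, so $\q=\p_i$.
\end{proof}

Let $\cO$ be the quotient of the ring of germs by $\q$, and $\m$ its maximal ideal. The map $f^*$ induces a $\C$-algebra endomorphism of $\cO$. Since $\cO$ is an analytic local domain, its completion is a domain. The theorem of Izumi and Rees \cite{Iz85,Re89} states that a divisorial valuation centered at the maximal ideal of such a ring is linearly comparable to the $\m$-adic order. We thus have a discrete valuation $v$ on the fraction field of $\cO$, trivial on $\C^*$, such that
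\begin{equation}\label{eq:izumi}
\ord_\m(h)\le v(h)\ll\ord_\m(h)\qquad(h\in\cO,\ h\ne0)\,.
\end{equation}

Let $R$ be the ring of polynomials with rational coefficients in the entries of the $B_b$, modulo those that vanish at $x_n$ for all large $n$. Let $R_m\subset R$ be the image of the polynomials of degree at most $m$, and put $Y=\prod_by_b$. By \eqref{eq:chart}, and since the $x_n$ are rational points, $R\otimes\C$ embeds in $\cO[1/Y]$, with $Y^mR_m\subset\cO$.

Hence $R$ is the coordinate ring of a geometrically irreducible affine variety $Z$ over $\Q$, of dimension $D\ge1$. We have $x_n\in Z$ for large $n$, and every tail of the orbit is Zariski dense in $Z$. The map $f^*:R\to R$ is injective, and $\det B_b=\pm1$ on $Z$. We write $K$ for the fraction field of $R$, and $R_m[X]$ for the polynomials with coefficients in $R_m$.

\begin{lem}\label{lem:v}
Let $m\ge1$, and let $g\in R_m$ and $G\in R_m[X]$ be nonzero. Then $|v(g)|\le\gamma_2m$, the element $G(\xi)\in\cO[1/Y]$ is nonzero, and
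\begin{equation}\label{eq:numeric}
\limsup_{n\to\infty}\lambda^{-n}\log|G(x_n;\xi)|\le\gamma_2m-\gamma_3\,v(G(\xi))\,.
\end{equation}
\end{lem}

\begin{proof}
The polynomial $G(x_n;X)\in\Q[X]$ is nonzero for infinitely many $n$, and $\xi$ is transcendental. Thus $G(\xi)\ne0$. The element $h=Y^mG(\xi)$ of $\cO$ satisfies $h(z_n)=O_h(|z_n-\omega|^{\ord_\m h})$ and $v(h)\ge v(G(\xi))$. Since $-\log Y(z_n)\ll\lambda^n$, inequality \eqref{eq:numeric} follows from Lemma~\ref{lem:orbit}(a) and \eqref{eq:izumi}.

The numbers $g(x_n)$ are rational with bounded denominators, and infinitely many are nonzero. So \eqref{eq:numeric} with $G=g$ gives $v(g)\ll m$. Finally $v(g)\ge-m\,v(Y)$. We enlarge $\gamma_2$ if needed.
\end{proof}

\subsection{Reduction to a sequence of polynomial approximations}\label{sec:reduction}

The next proposition is proved in Section~\ref{sec:end}. It does not require \ref{iii}.

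\begin{prop}\label{prop:approx}
There are constants $\gamma_4,\gamma_5,N_0>0$ with the following property. For each integer $N\ge N_0$, there exist $m\ge1$, a nonzero $g\in R$, and polynomials $P_n\in\Z[X]$ of degree at most $N$ such that, for all large $n$,
\[
\log H(P_n)\le\gamma_4m\lambda^n,\qquad\log|P_n(\xi)|\le-\gamma_5Nm\lambda^n,
\]
and $P_n$ and $P_{n+1}$ have no common root if $g(x_n)\neq0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $d\ge1$. Let $N$ be the least integer with $N\ge N_0$ and $\gamma_5N\ge4\lambda\gamma_4d$, so that $N\ll d$. Apply Proposition~\ref{prop:approx}. By Lemma~\ref{lem:orbit}(c), the set of $n$ with $g(x_n)=0$ contains no arithmetic progression. By \ref{iii}, it is finite.

Let $Q\in\Z[X]$ be irreducible over $\Q$, of degree at most $d$ and of large height. Let $n$ be the least integer for which $T:=\gamma_5m\lambda^n$ is at least $4\log H(Q)$. Then $T\le4\lambda\log H(Q)$. Since $g(x_n)\ne0$, one of $P_n$ and $P_{n+1}$, say $P$, is coprime to $Q$. Their resultant is a nonzero integer, so Sylvester's determinant gives
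\[
1\le c\,H(P)^dH(Q)^N\max\{|P(\xi)|,|Q(\xi)|\}\,,
\]
where $c$ depends only on $N$, $d$ and $\xi$. Our choices ensure that
\[
H(P)^dH(Q)^N\le e^{NT/2}\qquad\text{and}\qquad|P(\xi)|\le e^{-NT}.
\]
As $T$ is large, the maximum must be $|Q(\xi)|$, and
\[
|Q(\xi)|\ge c^{-1}e^{-NT/2}\ge c^{-1}H(Q)^{-2\lambda N}.
\]
After increasing $c$, this also holds for the finitely many irreducible $Q$ of small height. For an arbitrary $Q$, we factor $Q$ in $\Z[X]$ and use Gelfond's inequality: the product of the heights of the factors is at most $e^dH(Q)$.
\end{proof}

\subsection{A dimension estimate}

For subspaces $U,U'$ of $R$, let $U\cdot U'$ denote the span of the products of their elements. The space in the next statement consists of polynomials of degree $\ll m+k\lambda^j$, so the obvious bound for its dimension is of order $(m+k\lambda^j)^D$. We need a bound that is linear in $k$.

\begin{prop}\label{prop:dim}
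There is a constant $\gamma_6\geq 1$ such that, for every $k\ge1$, every $j$ large enough in terms of $k$, and every $m\ge\lambda^j$,
\[
\dim_\Q\bigl(R_m\cdot f^{*j}R_k\bigr)\le\gamma_6\,(m+k\lambda^j)\,m^{D-1}.
\]
\end{prop}

We shall restrict this space to the level sets of a trace function. On such a set, the entries of $f^j$ turn out to have poles of order only $o(\lambda^j)$.

\subsubsection{Products of matrices over a non-archimedean field}

Let $F$ be a field with a non-archimedean absolute value, and let $\|\cdot\|$ be the maximum norm on matrices and vectors. In the next two lemmas, all matrices lie in $M_2(F)$ and satisfy $|\det|=1$, so their norms are at least $1$. The first lemma is an exact form of the avalanche principle of Goldstein and Schlag \cite{GS01}.

\begin{lem}\label{lem:avalanche}
If $\|B_nB_{n+1}\|>\max\{\|B_n\|,\|B_{n+1}\|\}$ for all $n\ge1$, then
\[
\|B_1\cdots B_{n+1}\|=\|B_1\cdots B_n\|\,\frac{\|B_nB_{n+1}\|}{\|B_n\|}\qquad(n\ge1)\,.
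\]
\end{lem}

\begin{proof}
We use induction, the case $n=1$ being trivial. Put $M=B_1\cdots B_{n-1}$, $B=B_n$ and $M'=B_{n+1}$. Then $\|MB\|>\|M\|$ by the induction hypothesis, and $\|BM'\|>\|M'\|$. Absorbing into $M$ and $M'$ matrices invertible over the valuation ring, we may assume that $B=\mathrm{diag}(\beta,\beta')$ with $|\beta|=|\beta'|^{-1}=\|B\|$.

Let $c_1,c_2$ be the columns of $M$ and $r_1,r_2$ the rows of $M'$. The two strict inequalities force $\|MB\|=|\beta|\|c_1\|$ and $\|BM'\|=|\beta|\|r_1\|$. Now $MBM'=\beta c_1r_1+\beta'c_2r_2$. The first term has norm $\|MB\|\|BM'\|/|\beta|$. The second has norm at most $\|M\|\|M'\|/|\beta|$, which is strictly smaller.
\end{proof}

Fix a nonempty prefix $V$ of $\ba$ that is followed in $\ba$ by the letter $a_1$. For every $i\ge0$, the two-letter factors of the periodic word $\sigma^i(V)\sigma^i(V)\cdots$ occur in $\sigma^i(Va_1)$, and hence in $\ba$.

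The second lemma is a quantitative non-archimedean analogue of a fact from the spectral theory of quasicrystals: over a primitive substitution, a positive Lyapunov exponent forces uniform hyperbolicity (see Lenz \cite{Le02}).

\begin{lem}\label{lem:lyapunov}
Let $B=(B_b)_{b\in\A}$ and $\mu=\max_b\log\|B_b\|$. If $j\ge2$ and $|\tr B(\sigma^j(V))|\le1$, then
\[
\log\|B(\sigma^j(b))\|\le\gamma_7\frac{\lambda^j}{j}\,\mu\qquad(b\in\A)\,,
\]
where $\gamma_7$ depends only on $\sigma$.
\end{lem}

\begin{proof}
Set $L_i(W)=\log\|B(\sigma^i(W))\|$. This function of $W$ is nonnegative and subadditive. Let $M_{bc}\ge1$ be the number of occurrences of $b$ in $\sigma(c)$. Choose positive numbers $\pi_b$ with sum $1$ and $\sum_cM_{bc}\pi_c=\lambda\pi_b$, and let $\pi_0$ be the smallest of them. Define
\[
S_i=\lambda^{-i}\sum_b\pi_bL_i(b),\qquad e_i(c)=\sum_bM_{bc}L_i(b)-L_{i+1}(c)\ge0\,.
\]
Then $\sum_c\pi_ce_i(c)=\lambda^{i+1}(S_i-S_{i+1})$. In particular $\mu\ge S_0\ge S_1\ge\cdots\ge0$, so there is $i\le j-2$ with $S_i-S_{i+2}\le\mu/\lfloor j/2\rfloor\le3\mu/j$. For this $i$ and all $c$,
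\[
\max\{e_i(c),e_{i+1}(c)\}\le\eta:=\frac{3\lambda^{i+2}\mu}{\pi_0j}\,\cdot
\]

Suppose that $\lambda^iS_i>2\eta$. Then every letter $c$ satisfies
\[
L_{i+1}(c)\ge\sum_bL_i(b)-\eta\ge\lambda^iS_i-\eta>\eta\,.
\]
A two-letter factor $bb'$ of $\ba$ occurs in $\sigma(c)$, so subadditivity gives
\[
L_{i+1}(b)+L_{i+1}(b')-L_{i+1}(bb')\le e_{i+1}(c)\le\eta\,.
\]
Therefore $L_{i+1}(bb')>\max\{L_{i+1}(b),L_{i+1}(b')\}$.

We apply Lemma~\ref{lem:avalanche} to the matrices $B(\sigma^{i+1}(b))$, as $b$ runs through the periodic word with period $\sigma^{j-i-1}(V)$. The ratios in that lemma exceed $1$ and take finitely many values. Hence the powers of $B(\sigma^j(V))$ are unbounded. But the trace and determinant of this matrix lie in the valuation ring, so its powers are bounded by the Cayley--Hamilton theorem.

This contradiction shows that $S_j\le S_i\le2\lambda^{-i}\eta$. Since $L_j(b)\le\lambda^jS_j/\pi_0$, the lemma holds with $\gamma_7=6\lambda^2/\pi_0^2$.
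\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:dim}}

We first recall a standard bound. If $\mathcal X$ is a reduced complex projective scheme of pure dimension $e$, and $\mathcal L$ is an ample and globally generated line bundle, then
\begin{equation}\label{eq:h0}
h^0(\mathcal X,\mathcal L^{n})\le\deg_{\mathcal L}(\mathcal X)\binom{n+e}{e}\qquad(n\ge0)\,.
\end{equation}
This is clear for $e=0$. For $e\ge1$, a general member $\mathcal X'$ of $|\mathcal L|$ is reduced by Bertini's theorem. We have $h^0(\mathcal X,\mathcal L^{-1})=0$ and $h^0(\mathcal X,\mathcal L^i)-h^0(\mathcal X,\mathcal L^{i-1})\le h^0(\mathcal X',\mathcal L^i)$, so \eqref{eq:h0} follows by induction.

Let $U=(R_m\cdot f^{*j}R_k)\otimes\C$. Its elements are represented by polynomials of degree at most $E:=m+k\max_b|\sigma^j(b)|$.

The function $t=\tr B(\sigma^j(V))$ is not constant on $Z$, because $t(x_n)\to\infty$. Its level sets in $Z_\C$ thus provide infinitely many irreducible subvarieties of dimension $D-1$. By B\'ezout's inequality, each has degree at most $|\sigma^j(V)|\deg Z$. We can therefore choose distinct ones $H_1,\ldots,H_s$ with
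\begin{equation}\label{eq:degrees}
E\deg Z<\sum_{i=1}^s\deg H_i\le\bigl(E+|\sigma^j(V)|\bigr)\deg Z\ll m+k\lambda^j.
\end{equation}
By B\'ezout's inequality again, an element of $U$ vanishing on all the $H_i$ is zero. Hence $\dim U\le\sum_i\dim U|_{H_i}$.

Let $H$ be one of the $H_i$, and $\widetilde H$ the normalization of its projective closure. A prime divisor of $\widetilde H$ defines an absolute value $e^{-\ord}$ on $\C(H)$, trivial on $\C$. Since $t$ is constant on $H$, Lemma~\ref{lem:lyapunov} applies to the tuple $B$ of coordinate matrices. As $\|B_b\|\ge1$, the number $\mu$ is the multiplicity of our prime divisor in the pullback of the hyperplane at infinity. If $j\ge\max\{2,\gamma_7k\}$ and $m\ge\lambda^j$, every $h\in U|_H$ satisfies
\[
\log|h|\le\Bigl(m+\gamma_7k\frac{\lambda^j}{j}\Bigr)\mu\le2m\mu\,.
\]
This holds at every prime divisor, so $U|_H$ embeds in $H^0(\widetilde H,\cO_{\widetilde H}(2m))$. By \eqref{eq:h0},
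\[
\dim U|_H\le(2m+1)^{D-1}\deg H\,.
\]
This bound is trivial when $D=1$. We sum over the $H_i$ and use \eqref{eq:degrees}. \qed

\subsection{Proof of Proposition~\ref{prop:approx}}\label{sec:end}

\subsubsection{The auxiliary polynomial}

\begin{lem}\label{lem:aux}
For every large $N$, there exist $m\ge1$ and a nonzero $G\in R_m[X]$ of degree at most $N$ such that $v(G(\xi))\ge\gamma_8Nm$.
\end{lem}

\begin{proof}
We begin by expanding $\xi$ in $\cO$. Define rational functions by $s_0=1$ and
\[
s_i=u'_{a_i}+u_{a_{i+1}}\quad(i\ge1),\qquad
\tau_i=-\frac{\delta_{a_{i+1}}y_{a_{i+1}}^2}{s_is_{i+1}}\quad(i\ge0)\,.
\]
Only finitely many distinct functions $\theta_1,\ldots,\theta_r$ occur among the $\tau_i$. Each is holomorphic at $\omega$ and divisible there by some $y_b$.

Regard $\theta=(\theta_1,\ldots,\theta_r)$ for a moment as independent variables of modulus at most $1/8$. The maps $e\mapsto\tau_i/(1+e)$ preserve the disc $|e|\le1/2$ and are $\frac12$-Lipschitz on it. Thus
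\[
\Psi(\theta)=\cfrac{\tau_0}{1+\cfrac{\tau_1}{1+\cdots}}
\]
converges uniformly. It defines a holomorphic function with integer Taylor coefficients.

Let $\xi_{i,n}>0$ be the limit point of the products of the matrices of $x_n$ along $a_ia_{i+1}\cdots$. Since $\sigma^n(\ba)=\ba$, we have $\xi_{1,n}=\xi$. Evaluate all functions at $z_n$ and put $e_i=(\xi_{i+1,n}-u_{a_{i+1}})/s_i$. By \eqref{eq:chart}, we have $e_i=\tau_i/(1+e_{i+1})$, and $e_i\to0$ uniformly in $i$ as $n\to\infty$. Hence $e_0=\Psi(\theta(z_n))$ for large $n$. Writing $u=u_{a_1}$, we obtain
\begin{equation}\label{eq:expansion}
\xi=u+\Psi(\theta)\qquad\text{in }\cO\,.
\end{equation}

For $0\le i\le N$, let $T_i\in\Z[u,\theta]$ be obtained from $(u+\Psi(\theta))^i$ by discarding the terms of degree at least $N$ in $\theta$. Its total degree is at most $2N$. By \eqref{eq:expansion}, the difference $\xi^i-T_i$ lies in the ideal $(\theta_1,\ldots,\theta_r)^N$ of $\cO$. The map $f^{*j}$ fixes the constant $\xi$, so Lemma~\ref{lem:orbit}(b) gives
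\begin{equation}\label{eq:remainder}
v\bigl(\xi^i-f^{*j}T_i\bigr)\ge N\min_b|\sigma^j(b)|\gg N\lambda^j\qquad(j\geq 0)\,.
\end{equation}

Fix $k_0\ge1$ and a nonzero $\Delta\in R_{k_0}$ such that $\Delta u,\Delta\theta_1,\ldots,\Delta\theta_r\in R_{k_0}$. Then $\Delta^{2N}T_i\in R_k$, where $k=2Nk_0$. Choose $j$ large enough for Proposition~\ref{prop:dim}, and put $m=\lceil4D!\,k_0\gamma_6\lambda^j\rceil$. Consider the linear map
\[
R_m^{N+1}\longrightarrow R_m\cdot f^{*j}R_k,\qquad
(g_0,\ldots,g_N)\longmapsto\sum_{i=0}^Ng_i\,f^{*j}\bigl(\Delta^{2N}T_i\bigr)\,.
\]
Some $D$ coordinates are algebraically independent on $Z$, so the source has dimension at least $(N+1)m^D/D!$. If $N\ge2D!\,\gamma_6$, the target has dimension at most
\[
\Bigl(\gamma_6+\frac{N}{2D!}\Bigr)m^D\le\frac{Nm^D}{D!}\,\cdot
\]
Let $(g_i)$ be a nonzero element of the kernel, and set $G=\sum g_iX^i$. Since $f^{*j}\Delta\ne0$, we have $G(\xi)=\sum_ig_i(\xi^i-f^{*j}T_i)$. Now $v(g_i)\ge-\gamma_2m$ and $m\asymp\lambda^j$, with constants independent of $N$. The lemma follows from \eqref{eq:remainder}.
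\end{proof}

\subsubsection{An irreducible factor}

\begin{lem}\label{lem:irred}
For every large $N$, there exist $m\ge1$ and $P\in R_m[X]$ of degree at most $N$ such that $v(P(\xi))\ge\gamma_9Nm$, and $P$ is irreducible in $K[X]$ and not proportional to an element of $\Q[X]$.
\end{lem}

\begin{proof}
Let $\widetilde Z$ be the normalization of the projective closure of $Z$ over $\Q$. For a nonzero $G=\sum g_iX^i\in K[X]$, set
\[
\mathcal D(G)=\sum_{\mathcal E}\max_i(-\ord_{\mathcal E}g_i)\,\mathcal E,\qquad h(G)=\deg\mathcal D(G),
\]
where $\mathcal E$ runs over the prime divisors of $\widetilde Z$, and
\[
\nu(G)=v(G(\xi))-\min_iv(g_i)\,.
\]
Both $h$ and $\nu$ are unchanged when $G$ is multiplied by an element of $K^*$. They are nonnegative integers, and they are additive on products by Gauss's lemma. Moreover $h(G)=0$ if and only if $G$ is proportional to an element of $\Q[X]$, and in that case $\nu(G)=0$. If $G\in R_m[X]$, then $h(G)\le m\deg Z$.

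Conversely, there is an integer $k_1$ such that every $G$ is proportional to an element of $R_{h(G)+k_1}[X]$. To see this, take $G$ monic, so that $\mathcal D(G)$ is effective. Push $\mathcal D(G)$ forward by a finite linear projection $\widetilde Z\to\mathbb P^D$. The result is the divisor of a form of degree $h(G)$. This form pulls back to a section $s$ of $\cO_{\widetilde Z}(h(G))$ with divisor at least $\mathcal D(G)$, so the $sg_i$ are regular sections. The ring $\bigoplus_{n\geq 0}H^0(\widetilde Z,\cO_{\widetilde Z}(n))$ is finite over the homogeneous coordinate ring of the closure of $Z$, with the same fraction field. We multiply by a fixed nonzero homogeneous element of the conductor, of degree $k_1$, and dehomogenize.

Now take $G$ and $m$ from Lemma~\ref{lem:aux}. For large $N$, Lemma~\ref{lem:v} gives $\nu(G)\ge\gamma_8Nm/2$, while $h(G)\le m\deg Z$. The factors of $G$ with $h=0$ contribute nothing to $\nu(G)$. By additivity, some irreducible factor $P$ satisfies
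\[
h(P)\ge1\qquad\text{and}\qquad\nu(P)\ge\frac{\gamma_8N}{2\deg Z}\,h(P)\,.
\]
Scale $P$ so that it lies in $R_{m'}[X]$, where $m'=h(P)+k_1\ll h(P)$. Then $v(P(\xi))\ge\nu(P)-\gamma_2m'\gg Nm'$ for large $N$.
\end{proof}

\subsubsection{End of the proof}

Take $P$ and $m$ from Lemma~\ref{lem:irred}. After multiplying $P$ by a positive integer, we may represent its coefficients by integer polynomials of degree at most $m$. Set $P_n(X)=P(x_n;X)\in\Z[X]$. The entries of $x_n$ have logarithms $\ll\lambda^n$, which gives the required bound on $H(P_n)$ for large $n$. When $N$ is large, the bound on $|P_n(\xi)|$ follows from \eqref{eq:numeric}.

Let $f^*P$ be obtained by applying $f^*$ to the coefficients of $P$, and let $g\in R$ be the resultant of $P$ and $f^*P$. Since $(f^*P)(x_n;X)=P_{n+1}(X)$, the polynomials $P_n$ and $P_{n+1}$ have no common root when $n$ is large and $g(x_n)\ne0$. It remains to prove that $g\ne0$.

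Suppose that $g=0$. As $P$ is irreducible and $f^*P$ has the same degree, the two are proportional. Every ratio $r\in K$ of two nonzero coefficients of $P$ then satisfies $r\circ f=r$. Let $J\subsetneq Z$ be the closed set where $r$ fails to define a morphism to $\mathbb P^1$. If $r$ is defined at $f(x)$, then $r=r\circ f$ is defined at $x$. Thus $f(J)\subset J$. Since every tail of the orbit is dense in $Z$, the orbit avoids $J$.

It follows that $r(x_{n+1})=r(x_n)$ for all large $n$, so $r$ is a rational constant. Then $P$ is proportional to an element of $\Q[X]$, contrary to Lemma~\ref{lem:irred}. This proves Proposition~\ref{prop:approx}, and with it Theorem~\ref{thm:general}. \qed

\section{Proof of Theorem~\ref{thm:auto}}\label{sec:auto}

To verify \ref{iii}, we use Bell's extension of the Skolem--Mahler--Lech theorem.

\begin{thm}[Bell \cite{Be06}]\label{thm:bell}
Let $\phi$ be an automorphism of an affine variety $\mathcal X$ over a field of characteristic zero. Let $x\in\mathcal X$, and let $\mathcal Y\subset\mathcal X$ be a closed subvariety. Then $\{n\ge0:\phi^n(x)\in\mathcal Y\}$ is the union of a finite set and finitely many arithmetic progressions.
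\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
The variety $\mathcal X=\mathrm{Hom}(\Gamma,\mathrm{GL}_2(\C))$ is a power of $\mathrm{GL}_2(\C)$, hence affine. Precomposition with $\Phi$ is an automorphism $\phi$ of $\mathcal X$. From $\Phi^n(g_b)=g(\sigma^n(b))$ we get
\[
A(\sigma^n(b))=\varepsilon_{b,n}\,\phi^n(\rho)(g_b),\qquad\varepsilon_{b,n}=\pm1\,.
\]
The vector of signs evolves by a self-map of $\{\pm1\}^{\A}$, so it is eventually periodic in $n$. On a progression where it is constant, a polynomial in $x_n$ is the value at $\phi^n(\rho)$ of a fixed regular function on $\mathcal X$. Theorem~\ref{thm:bell} gives \ref{iii}, and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Let $A_b$ be the product of the matrices $\left(\begin{smallmatrix}c&1\\1&0\end{smallmatrix}\right)$ as $c$ runs through $\varphi(b)$. Then \ref{i} and \ref{ii} hold, and $\xi=\xi(A,\ba)$. A fixed point of a primitive substitution has $O(n)$ factors of length $n$ \cite{PF}, and so does its image under $\varphi$. As $\xi$ is not quadratic, it is transcendental by \cite[Thm.~1.1]{Bu13}. We apply Theorem~\ref{thm:auto} with $\Gamma$ the free group on $\A$, $\Phi=\sigma$, $g_b=b$ and $\rho(b)=A_b$.
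\end{proof}

\section{Mahler's classification}\label{sec:mahler}

For $\xi\in\C$ and $d\ge1$, Mahler's exponent $w_d(\xi)$ is the supremum of those $w$ such that infinitely many $Q\in\Z[X]$ of degree at most $d$ satisfy $0<|Q(\xi)|\le H(Q)^{-w}$. A transcendental number $\xi$ is called
\begin{itemize}
\item an $S$-number if the sequence $w_d(\xi)/d$ is bounded;
\item a $T$-number if this sequence is unbounded but all its terms are finite;
\item a $U$-number if one of its terms is infinite.
\end{itemize}
Algebraically dependent transcendental numbers lie in the same class, and every real transcendental number satisfies $w_d(\xi)\ge d$; see \cite[Chap.~3]{Bu04}.

\begin{proof}[Proof of Theorem~\ref{thm:S}]
If $\xi\in\mathbf C$ is not quadratic, then Theorem~\ref{thm:measure} shows that $\xi$ is transcendental and that $d\le w_d(\xi)\le C_1d$ for all $d\ge1$.
\end{proof}

Using Theorem~\ref{thm:general} and Remark~\ref{rem:DML} in place of Theorem~\ref{thm:auto}, we obtain a conditional statement for all primitive substitutions.

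\begin{coro}\label{coro:DML}
Assume the dynamical Mordell--Lang conjecture for polynomial self-maps of affine space over $\Q$. Then, for every primitive $\sigma$, the number \eqref{eq:cf} is quadratic or an $S$-number.
\end{coro}

\section{Concluding remarks}\label{sec:last}

\subsection{An application: pseudo-Anosov laminations}

Let $\Gamma$ be a torsion-free subgroup of finite index in $\mathrm{PSL}_2(\Z)$, and let $\Sigma=\Gamma\backslash\mathbb H$. Simon \cite{Si26} proved that an endpoint of a lift to $\mathbb H$ of a simple geodesic of $\Sigma$ is rational, quadratic or transcendental. For the periodic leaves of a pseudo-Anosov map, Theorem~\ref{thm:auto} determines the Mahler class.

\begin{coro}
Let $\psi$ be a pseudo-Anosov mapping class of $\Sigma$, and let $\ell$ be a leaf of its attracting geodesic lamination that is invariant under a power of $\psi$. Then the endpoints of every lift of $\ell$ to $\mathbb H$ are $S$-numbers.
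\end{coro}

\begin{proof}
Orient a lift $\tilde\ell$, and let $\xi$ be its forward endpoint. The leaf neither enters a cusp nor spirals onto a closed geodesic, so $\xi$ is transcendental by Simon's theorem. Conjugating by $\mathrm{PSL}_2(\Z)$ does not change the class of $\xi$. We may thus assume that $\tilde\ell$ crosses the imaginary axis $I$ from left to right. The group $\Gamma$ is free, so its inclusion in $\mathrm{PSL}_2(\Z)$ lifts to a homomorphism $\rho:\Gamma\to\mathrm{SL}_2(\Z)$.

We use an invariant train track \cite{BH95,PH92}. This is a finite graph in $\Sigma$ carrying the lamination, with a cellular self-map that represents $\psi$. The map sends the edge path of each leaf to that of its image, and stretches long subpaths. In $\mathbb H$, these edge paths are uniform quasi-geodesics that follow the leaves.

Replace $\psi$ by a power having a lift that preserves the oriented leaf $\tilde\ell$. The lifted map stretches the edge path of $\tilde\ell$, so it fixes a point $o$ of this path. After subdividing an edge, $o$ is a vertex. The path is then a two-sided word in the oriented edges, and its two halves are fixed by the induced substitution. It is uniformly recurrent and not periodic, since the lamination is minimal and is not a closed geodesic.

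Take a long block centered at $o$, and cut the path at the centers of all occurrences of this block. The pieces, called return words, form a finite set $\A$. Each $b\in\A$ is a loop and defines an element $g_b\in\Gamma$. The train track map sends occurrences to occurrences, so it induces a substitution $\sigma$ on $\A$. This substitution fixes the sequence $\ba$ of return words that follow $o$, and it is primitive by uniform recurrence. The automorphism $\Phi$ of $\Gamma$ induced by the lift satisfies $\Phi(g_b)=g(\sigma(b))$.

It remains to check \ref{ii}. Put $h_i=g(a_1\cdots a_i)$. The edge path of $h_i^{-1}\tilde\ell$ contains the chosen block around $o$. If the block is long enough, $h_i^{-1}\tilde\ell$ therefore crosses $I$ from left to right, at a bounded distance from $o$. Equivalently, $\tilde\ell$ crosses $h_iI$ in the positive direction near $h_io$. By aperiodicity, the return words are long when the block is long, so these crossings occur in the order of the indices.

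Distinct translates of $I$ are disjoint. Hence the intervals $h_i([0,\infty])$ are nested and decrease to $\xi$. Each $g_b$ thus maps $[0,\infty]$ into itself, and one of $\pm\rho(g_b)$ has nonnegative entries. Call it $A_b$. The intervals eventually lie in $(0,\infty)$, so \ref{ii} holds, and $\xi=\xi(A,\ba)$. Theorem~\ref{thm:auto} now applies.
\end{proof}

\subsection{Non-invertible substitutions}

We have not proved the conclusion of Corollary~\ref{coro:DML} unconditionally for non-invertible substitutions. Without \ref{iii}, our argument gives a measure outside a sparse set of heights.

For any self-map of a variety, the set of times at which an orbit meets a closed subset is the union of finitely many arithmetic progressions and a set of Banach density zero \cite{BGT15}. In Section~\ref{sec:reduction}, the set of $n$ with $g(x_n)=0$ contains no progression, so it has Banach density zero. For a given irreducible $Q$, we only needed $g(x_n)\ne0$ at one index $n=\log\log H(Q)/\log\lambda+O_d(1)$. Consequently, for every primitive $\sigma$ and every non-quadratic $\xi$ of the form \eqref{eq:cf}, inequality \eqref{eq:measure} holds for all irreducible $Q$ of degree at most $d$ such that $\lfloor\log\log 3H(Q)\rfloor$ avoids a certain set of Banach density zero, depending on $\xi$ and $d$.

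\subsection{Effectivity}

The constant $C_1$ depends on the geometry of the orbit closure $Z$ and on the constant in \eqref{eq:izumi}, and we have not attempted to bound it. The constant $C_2(d)$ also depends on the last index $n$ with $g(x_n)=0$. As with the classical Skolem--Mahler--Lech theorem, Theorem~\ref{thm:bell} gives no bound for this index.

\end{document}
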